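\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}

\def\qed{\hfill \nopagebreak\rule{5pt}{8pt}}
\def\pf{\noindent {\it Proof.} }
\newcommand{\I}{\mathcal{I}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}

\title{\Large\bf Proof of the Radenkovi\'c--Gutman Conjecture\\
on the Minimal Laplacian Energy of Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small The Laplacian energy $LE(G)$ of a graph $G$ is the total distance of its Laplacian eigenvalues from its average degree. In [S. Radenkovi\'c, I. Gutman, Total $\pi$-electron energy and Laplacian energy: how far the analogy goes?, {\it J. Serb. Chem. Soc.\/} {\bf 72}(2007) 1343--1350], it was conjectured that $LE(P_n)\le LE(T)\le LE(S_n)$ for every tree $T$ of order $n$, where $P_n$ is the path and $S_n$ is the star. The upper bound was proved in 2011, while the lower bound has been known only for special classes of trees. We prove the lower bound for all trees, and show that only the path attains it. The proof combines the Coulson integral formula with the linear recurrence for the characteristic polynomials of pendant paths, and needs no computer search. It also shows that, among connected graphs of a given order, the path minimizes the energy of the line graph.\\[2mm]
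Keywords: Laplacian energy; Coulson integral formula; tree; line graph\\
AMS classification 2020: 05C50, 05C05, 05C35, 15A18.}
\end{abstract}

\section{Introduction}

Let $G$ be a simple graph on $n$ vertices, with adjacency matrix $A(G)$ and diagonal degree matrix $D(G)$. Its Laplacian matrix is $L(G)=D(G)-A(G)$, with eigenvalues $\mu_1\ge\cdots\ge\mu_n=0$. For a real symmetric matrix $N$, we write $\|N\|$ for its trace norm, that is, the sum of the moduli of its eigenvalues. The {\it energy} of $G$ is $E(G)=\|A(G)\|$. The {\it Laplacian energy}, introduced by Gutman and Zhou \cite{GZ}, is
$$LE(G)=\|L(G)-\overline d\,I\|=\sum_{r=1}^n|\mu_r-\overline d|,$$
where $\overline d$ is the average degree. For a tree, $\overline d=2-2/n$. Both energies can be expressed by the Coulson integral formula \cite{Coulson}, which for a matrix $N$ of order $n$ reads
$$\|N\|=\frac1\pi\int_0^{+\infty}\log\frac{|\det(N+ixI)|^2}{x^{2n}}\,\mathrm{d}x .$$
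The monograph \cite{LSG} gives an account of these notions.

Among trees of order $n$, the star $S_n$ has the least energy and the path $P_n$ has the greatest. After examining the trees with at most $14$ vertices, Radenkovi\'c and Gutman \cite{RG} predicted that the Laplacian energy behaves in the opposite way.

\begin{conj}\label{conj}
Every tree $T$ of order $n$ satisfies $LE(P_n)\le LE(T)\le LE(S_n)$.
\end{conj}

The second inequality was settled by Fritscher, Hoppen, Rocha and Trevisan \cite{FHRT}.

\begin{theo}\label{star}
Every tree $T$ of order $n$ satisfies $LE(T)\le LE(S_n)$.
\end{theo}

Trevisan, Carvalho, Del Vecchio and Vinagre \cite{TCDV} proved the first inequality for trees of diameter $3$, and checked it by computation for $n\le18$. The closest earlier result that we know is the following theorem of Ganie, Rather and Pirzada \cite{GRP}, whose paper also reviews the work on special trees of diameter $4$ and $5$.

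\begin{theo}\label{known}
If a tree $T$ of order $n$ has diameter at most $4$, or has at most $9n/25-2$ non-pendant vertices, then $LE(T)\ge LE(P_n)$.
\end{theo}

A related conjecture from \cite{TCDV}, that at least half of the Laplacian eigenvalues of a tree lie below $\overline d$, was proved by Sin \cite{Sin} and by Jacobs, Oliveira and Trevisan \cite{JOT}. In 2026, Liu and Tang \cite{LT} showed that the path minimizes $\sum_r(\mu_r-t)_+^2$ among trees for every $t\ge0$. They point out that this leaves Conjecture \ref{conj} open, since $LE(T)=2\sum_r(\mu_r-\overline d)_+$ involves the first power.

We start from the method by which Huo, Li and Shi \cite{HLS} found the unicyclic graphs of maximal energy. They solve the recurrence for the characteristic polynomial along a pendant path, bound the Coulson integrand by a function that does not depend on the length of that path, and only then integrate. They compare explicit families of graphs, whereas we must handle an arbitrary tree. To do so, we attach to every branch of the tree a polynomial whose normalized Coulson integral cannot decrease at a vertex of degree $2$. We then estimate the integral at one branching vertex at a time. This gives the results below, the first of which, together with Theorem \ref{star}, proves Conjecture \ref{conj}.

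\begin{theo}\label{main}
Let $T$ be a tree of order $n$ with $\ell$ leaves, and suppose that $T\ncong P_n$. Then
$$LE(T)>LE(P_n).$$
Moreover,
\begin{equation}\label{quant}
LE(T)>\frac{4n}{\pi}+\frac{\ell}{8}-\frac{3}{10}-\frac{2(\ell-1)}{n}.
\end{equation}
\end{theo}

\begin{coro}\label{line}
Let $G$ be a connected graph of order $n\ge2$, and let $\mathcal L(G)$ be its line graph. Then $E(\mathcal L(G))\ge E(P_{n-1})$. The inequality is strict if $G$ is a tree other than $P_n$.
\end{coro}

Since $LE(P_n)<4n/\pi$, inequality \eqref{quant} shows that for large $n$ the gap to the path grows linearly with the number of leaves. The proof of Theorem \ref{main} uses none of the partial results quoted above.

\section{Preliminaries}

Throughout the paper $x>0$, and we put
$$X=x^2,\qquad v=\frac{X}{X+1},\qquad Z=\frac{x+\sqrt{x^2+4}}{2},\qquad z=\frac1Z,\qquad s=z^2 .$$
Here $Z$ is the function $Z_1$ of \cite{HLS}. We shall often use $0<s<1$, $xz=1-s$ and $Xv=X-v$.

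Let $f$ be positive and continuous on $(0,+\infty)$, with $\log f$ integrable near $0$. We say that $f$ has {\it degree} $d$ if $f(x)=x^d(1+O(x^{-2}))$ as $x\to+\infty$, and then we define
$$\I[f]=\frac1\pi\int_0^{+\infty}\log\frac{f(x)}{x^d}\,\mathrm{d}x .$$
Thus $\I[x]=0$ and $\I[f_1f_2]=\I[f_1]+\I[f_2]$. If $f_1\ge f_2$ and the two functions have the same degree, then $\I[f_1]\ge\I[f_2]$. The first lemma collects the forms of the Coulson formula that we need; for polynomials with non-real roots, see also \cite{MBG}.

\begin{lemma}\label{coulson}
{\rm(i)} $\I[\,|\det(N+ixI)|^2]=\|N\|$ for every real symmetric matrix $N$.

{\rm(ii)} For $c_0,c_1\ge0$, we have $\I[X+c_0]=\sqrt{c_0}$ and $\I[X^2+c_1X+c_0]=\sqrt{c_1+2\sqrt{c_0}}$.

{\rm(iii)} Let $q(y)=y^d+e_1y^{d-1}+\cdots+e_d$ be a real polynomial. If $f$ has degree $2d$ and $f(x)\ge|q(ix)|^2$ for all $x>0$, then $\I[f]\ge e_1$.

{\rm(iv)} $\I[Z^2]=4/\pi$.
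\end{lemma}

\pf If $q$ has the roots $y_1,\ldots,y_d$, then $|q(ix)|^2=\prod_r|x^2+y_r^2|$. Since
$$\frac1\pi\int_0^{+\infty}\log\Big|1+\frac{y_r^2}{x^2}\Big|\,\mathrm{d}x=|\re y_r|$$
and $\sum_r|\re y_r|\ge e_1$, we get (i)--(iii). For (iv), integration by parts with $x=1/z-z$ gives $-\int_0^{+\infty}\log(1-z^2)\,\mathrm{d}x=\int_0^12\,\mathrm{d}z=2$.\qed

\medskip
Part (iii) will be applied by comparing coefficients. For $d=3$ and $d=4$, the polynomial $|q(ix)|^2$ equals, respectively,
\begin{align}
&X^3+(e_1^2-2e_2)X^2+(e_2^2-2e_1e_3)X+e_3^2,\label{cubic}\\
&X^4+(e_1^2-2e_2)X^3+(e_2^2+2e_4-2e_1e_3)X^2+(e_3^2-2e_2e_4)X+e_4^2.\label{quartic}
\end{align}

It is convenient to centre the spectrum at $2$ instead of $\overline d$. For a tree $T$ of order $n$, let
$$M=L(T)-2I,\qquad \Phi(T)=\|M\|-\frac{4n}{\pi},$$
and let $\delta(T)$ be the number of vertices missed by a maximum matching. A vertex of degree at least $3$ is called a {\it branching vertex}.

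\begin{lemma}\label{shift}
Let $T$ be a tree of order $n\ge2$ with $\ell$ leaves. Then
\begin{equation}\label{eqshift}
LE(T)\ge\frac{4n}{\pi}+\Phi(T)-\frac{2\delta(T)}{n}.
\end{equation}
Furthermore, $\delta(T)\le\ell-1$, and $\delta(T)\le\ell-2$ if $T$ has two adjacent branching vertices.
\end{lemma}

\pf A maximum matching has $\nu=(n-\delta(T))/2$ edges. Deleting edges does not increase any Laplacian eigenvalue, so we have the known bound $\mu_\nu\ge2$. Now $|\mu_r-\overline d|=|\mu_r-2|+2/n$ for $r\le\nu$, and $|\mu_r-\overline d|\ge|\mu_r-2|-2/n$ for $r>\nu$. Summation gives \eqref{eqshift}.

By removing maximal pendant paths one at a time, we can partition the vertices of $T$ into $\ell-1$ paths. Hence $\delta(T)\le\ell-1$. Deleting an edge between two branching vertices leaves two trees with $\ell$ leaves in total, which gives the last assertion.\qed

\begin{lemma}\label{path}
Let $n\ge4$, and put $c_n=1.04$ for even $n$ and $c_n=1.46$ for odd $n$. Then $LE(P_n)<4n/\pi-c_n/n$. Also, $\Phi(P_n)<0$ for even $n$, and $\Phi(P_n)<0.54/n$ for odd $n$.
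\end{lemma}

\pf The Laplacian eigenvalues of $P_n$ are $2-2\cos(r\pi/n)$ for $0\le r<n$. With $\vartheta=\pi/(2n)$,
\begin{equation}\label{cos}
\sum_{r=0}^{n-1}\Big|2\cos\frac{r\pi}{n}\Big|=
\begin{cases}2\cot\vartheta&\text{if $n$ is even},\\ 2\csc\vartheta&\text{if $n$ is odd}.\end{cases}
\end{equation}
Exactly $\lfloor n/2\rfloor$ eigenvalues are at least $2$, and the others are at most $2-2\sin\vartheta\le\overline d$. So \eqref{eqshift} is an equality for $P_n$. It remains to use $\cot\vartheta<1/\vartheta-\vartheta/3$, and $\csc\vartheta<1/\vartheta+0.17\vartheta$ for $\vartheta\le\pi/10$.\qed

\medskip
By Lemmas \ref{shift} and \ref{path}, the inequality $LE(T)>LE(P_n)$ holds as soon as
\begin{equation}\label{goal}
n\,\Phi(T)\ge2\delta(T)-c_n .
\end{equation}

A {\it branch} of $T$ is a component $B$ of $T-e$ for some edge $e$, rooted at the end of $e$ that it contains. Let $|B|$ be its order, and let $M_B$ be the principal submatrix of $M$ indexed by $B$. Put $R_B=|\det(M_B+ixI)|^2$, and write the diagonal entry of $(M_B+ixI)^{-1}$ at the root as
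$$g_B=\xi_B-i\eta_B\qquad(\xi_B,\eta_B\in\mathbb R).$$
Deleting the root of $B$ leaves branches $B_1,\ldots,B_k$, the {\it children} of $B$. The root has degree $k+1$ in $T$. Taking a Schur complement gives the familiar recursion for tree matrices (see, e.g., \cite{JT}):
\begin{equation}\label{rec}
a_B:=\frac1{g_B}=k-1+ix-\sum_{r=1}^kg_{B_r},\qquad R_B=|a_B|^2\prod_{r=1}^kR_{B_r}.
\end{equation}
By induction, $\eta_B>0$ and $\im a_B\ge x$. Therefore
\begin{equation}\label{disc}
\eta_B=|g_B|^2\im a_B\ge x|g_B|^2 .
\end{equation}

A branch is {\it forked} if it contains a branching vertex of $T$. Otherwise it is a pendant path, which we call a {\it leg}, and its {\it length} is its number of vertices. For a leg of length $m$ we write $R_m,g_m,\xi_m,\eta_m$, and we put $b_m=1-g_m$. In particular,
$$R_1=X+1,\quad R_2=X^2+3X+1,\quad b_1=\frac{X+2+ix}{R_1},\quad b_2=\frac{X(X+3)+ix(X+2)}{R_2}.$$
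We also put $u=1-1/R_2$, so that $u\ge v$.

\begin{lemma}\label{legs}
Let $m,m'\ge1$ and $t=s^m$.

{\rm(i)} $\displaystyle R_m=Z^{2m}\frac{1+st^2}{1+s}$, \ $\displaystyle\xi_m=\frac{(-1)^m}{R_m}$, \ $\displaystyle\eta_m=\frac{z(1-t^2)}{1+st^2}$, \ and \ $|g_m|^2+x\eta_m=1$.

{\rm(ii)} $\re b_m\ge u$, \ $x\eta_m\ge v$, \ and \ $\re(b_m\overline{b_{m'}})\ge 4X/(4X+1)\ge v$.

{\rm(iii)} $\I[R_m]=(4m+2)/\pi-1+\varepsilon_m$, where $\varepsilon_m>0$, $\varepsilon_1>0.09$ and $\varepsilon_3>0.037$.
\end{lemma}

\pf For a leg $B$ of length $m$, let $D_m=\det(M_B+ixI)$. Then $D_m=ixD_{m-1}-D_{m-2}$, with $D_0=1$ and $D_1=ix-1$. The characteristic roots of this recurrence are $iZ$ and $-iz$, and we obtain
$$D_m=(iZ)^m\,\frac{1-iz(-s)^m}{1-iz},\qquad g_m=\frac{D_{m-1}}{D_m}=\frac{(-s)^m-iz}{1-iz(-s)^m}.$$
This gives (i).

By (i), $\eta_m$ increases with $m$. So does $R_m$, since $R_{m-1}/R_m=|g_m|^2<1$. The first two bounds in (ii) follow. It also follows that, for $m\ge2$, the real and imaginary parts of $b_m$ are at least those of $b_2$. For the third bound we may therefore assume $m,m'\le2$. The three possible values are
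$$\frac{X+4}{R_1},\qquad \frac{X(X+2)(X+4)}{R_1R_2},\qquad \frac{X(X+4)}{R_2}.$$
The last one is the smallest, and $(X+4)(4X+1)\ge4R_2$.

The eigenvalues of $M_B$ are $-2\cos\frac{(2r-1)\pi}{2m+1}$ for $1\le r\le m$. From \eqref{cos} with $n=2m+1$ we get $\|M_B\|=\csc\frac{\pi}{4m+2}-1$. Thus $\varepsilon_m=\csc\frac{\pi}{4m+2}-\frac{4m+2}{\pi}$, and (iii) follows.\qed

\section{Main results}

Our main tool is the following quantity. For a branch $B$ with children $B_1,\ldots,B_k$, let
\begin{equation}\label{W}
W_B=R_B\,(x+2\eta_B)=\big(x|a_B|^2+2\im a_B\big)\prod_{r=1}^kR_{B_r}.
\end{equation}
By the spectral theorem, $W_B$ is an odd monic polynomial in $x$ of degree $2|B|+1$. Define
$$\Gamma(B)=\I[W_B]-\frac{4|B|+2}{\pi}.$$
The next two lemmas explain this choice.

\begin{lemma}\label{step}
If $B$ has exactly one child $B_1$, then $\Gamma(B)\ge\Gamma(B_1)$. Every leg $B$ satisfies $\Gamma(B)>-0.178$.
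\end{lemma}

\pf Put $w=x+2\eta_{B_1}$. Then $|a_B|\ge\im a_B=(x+w)/2$, and so
$$\frac{W_B}{W_{B_1}}\ge\frac{x(x+w)^2/4+x+w}{w}=1+\frac X2+\frac x4\Big(w+\frac{X+4}{w}\Big)\ge1+\frac X2+\frac{x\sqrt{X+4}}2=Z^2.$$
The first assertion follows from Lemma \ref{coulson}(iv). A leg of length $1$ has $W_B=x(X+3)$, so $\Gamma(B)=\sqrt3-6/\pi>-0.178$, and the second assertion follows from the first.\qed

\begin{lemma}\label{join}
{\rm(i)} If deleting a vertex of degree $2$ from $T$ leaves the branches $B_1$ and $B_2$, then $\Phi(T)\ge\Gamma(B_1)+\Gamma(B_2)$.

{\rm(ii)} If deleting an edge from $T$ leaves the branches $B_1$ and $B_2$, then $\Phi(T)>\Gamma(B_1)+\Gamma(B_2)-0.227$.
\end{lemma}

\pf In (i), we have
$$|\det(M+ixI)|^2=|ix-g_{B_1}-g_{B_2}|^2R_{B_1}R_{B_2}\ge(x+\eta_{B_1}+\eta_{B_2})^2R_{B_1}R_{B_2}\ge W_{B_1}W_{B_2}.$$
Apply $\I$ and use $n=|B_1|+|B_2|+1$.

In (ii), we have $|\det(M+ixI)|^2=|1-g_{B_1}g_{B_2}|^2R_{B_1}R_{B_2}$. For $r=1,2$, put
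$$w_r=\Big(x+\frac{3i}2\Big)\frac{1+g_{B_r}}{1-g_{B_r}}.$$
By \eqref{disc}, $|1-g_{B_r}|^2\re w_r=x(1-|g_{B_r}|^2)+3\eta_{B_r}\ge x+2\eta_{B_r}$. As $|w_1+w_2|^2\ge4\re w_1\re w_2$, we get
$$\Big(X+\frac94\Big)|1-g_{B_1}g_{B_2}|^2=\frac{|w_1+w_2|^2}{4}\,|1-g_{B_1}|^2|1-g_{B_2}|^2\ge(x+2\eta_{B_1})(x+2\eta_{B_2}).$$
Hence $\|M\|+3/2\ge\Gamma(B_1)+\Gamma(B_2)+(4n+4)/\pi$. Finally, $3/2-4/\pi<0.227$.\qed

\medskip
Give a leaf of $T$ the weight $1/5$ if it is adjacent to a branching vertex, and the weight $1/8$ otherwise. Let $\omega(B)$ be the total weight of the leaves of $T$ that lie in $B$.

\begin{lemma}\label{key}
Every forked branch $B$ satisfies $\Gamma(B)\ge\omega(B)+0.004$. If all its children are legs, then also $\Gamma(B)>0.273$.
\end{lemma}

\pf We use induction on $|B|$. If $B$ has a single child, then that child is forked, and Lemma \ref{step} applies. So suppose that the children of $B$ are $p$ legs, of lengths $m_1,\ldots,m_p$, and $j$ forked branches $B_1,\ldots,B_j$, where $p+j\ge2$. Write $a=a_B$, and consider the following function of degree $2$:
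$$\psi=\frac{x^{j-1}\big(x|a|^2+2\im a\big)}{\prod_{r=1}^j(x+2\eta_{B_r})}.$$
By \eqref{W}, $W_B=x^{1-j}\,\psi\prod_{r\le p}R_{m_r}\prod_{r\le j}W_{B_r}$. Lemma \ref{legs}(iii) now gives
$$\Gamma(B)=\I[\psi]+\sum_{r=1}^p\varepsilon_{m_r}+\sum_{r=1}^j\Gamma(B_r)-p+\frac{2p+2j-6}{\pi}.$$
The leaf of the $r$-th leg has weight at most $1/8+\varepsilon_{m_r}$. By the induction hypothesis, the bound $\Gamma(B)\ge\omega(B)+0.004$ will follow from
\begin{equation}\label{need}
\I[\psi]\ge\frac{9p}{8}+\frac{6-2p-2j}{\pi}-0.004(j-1).
\end{equation}
We prove \eqref{need} except when $(p,j)=(2,0)$, where we estimate $\Gamma(B)$ directly.

\medskip
{\bf Case 1.} $j=0$.

Here $a=-1+ix+\sum_rb_{m_r}$. Lemma \ref{legs}(i) gives $|b_m|^2=2\re b_m-x\eta_m$, and hence
\begin{equation}\label{psi0}
\psi=X+3+\Big(x+\frac2x\Big)\sum_r\eta_{m_r}+2\sum_{r<r'}\re\big(b_{m_r}\overline{b_{m_{r'}}}\big).
\end{equation}

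{\bf Subcase 1.1.} $p\ge3$.

By Lemma \ref{legs}(ii), $(x+2/x)\eta_m\ge\frac{X+2}{X+1}\ge\frac{4X+2}{4X+1}$. The same lemma bounds the last sum in \eqref{psi0}, and we obtain
$$\Big(X+\frac14\Big)\psi\ge X^2+\Big(p^2+\frac{13}4\Big)X+\frac{2p+3}{4}.$$
So $\I[\psi]\ge\sqrt{p^2+25/4}-1/2$ by Lemma \ref{coulson}(ii). This bound exceeds $3.4$ at $p=3$, and its slope exceeds $3/4$ for $p\ge3$. The right side of \eqref{need} is less than $3.38$ at $p=3$, and its slope is less than $1/2$. Thus \eqref{need} holds. In particular, $\Gamma(B)>3/8$.

\medskip
{\bf Subcase 1.2.} $p=2$.

Denote the lengths of the legs by $m$ and $m'$.

\medskip
{\bf Claim 1.} If $m\ge2$, then replacing $m$ by $2$ does not increase $\Gamma(B)$.

By \eqref{psi0}, $\psi=K_0+K_1\eta_m+K_2(1-\xi_m)$, where
$$K_0=X+3+\Big(x+\frac2x\Big)\eta_{m'},\qquad K_1=x+\frac2x+2\eta_{m'},\qquad K_2=2(1-\xi_{m'})>0.$$
With $t=s^m$, Lemma \ref{legs}(i) gives
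$$(1+s)Z^{-2m}R_m\psi\ge K_0+zK_1-(zK_1-sK_0)t^2+K_2(1-t)(1-st),$$
with equality when $m$ is even. The coefficient $zK_1-sK_0$ is an affine function of $\eta_{m'}\in[0,z]$. Its values at the two ends of this interval are $(s^2+s^3)/(1-s)$ and $s$, so it is positive. Hence the right side decreases in $t$ on $[0,1]$. It follows that, among all $m\ge2$, the function $Z^{-2m}W_B=xR_{m'}Z^{-2m}R_m\psi$ is smallest for $m=2$. Applying $\I$ proves the claim.

\medskip
This replacement does not change $\omega(B)$, so only the three branches in Table \ref{forks} remain. Their polynomials are read off from \eqref{psi0}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$(m,m')$ & $W_B/x$ & lower bound on $\Gamma(B)$ & $\omega(B)$\\
\hline
$(1,1)$ & $(X+1)(X+3)(X+5)$ & $0.511$ & $0.4$\\
\hline
$(1,2)$ & $X^4+11X^3+38X^2+44X+9$ & $0.329$ & $0.325$\\
\hline
$(2,2)$ & $(X^2+3X+1)(X^3+10X^2+26X+11)$ & $0.273$ & $0.25$\\
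\hline
\end{tabular}
\caption{Branches whose children are two short legs.}\label{forks}
\end{table}

In the first row, $\Gamma(B)=1+\sqrt3+\sqrt5-14/\pi>0.511$. In the second row, take $(e_1,e_2,e_3,e_4)=(6.059,\,12.856,\,11.006,\,3)$. Each coefficient of \eqref{quartic} is then at most the corresponding coefficient of $W_B/x$, so $\Gamma(B)\ge6.059-18/\pi>0.329$. In the third row, compare the cubic factor with \eqref{cubic} for $(e_1,e_2,e_3)=(5.04,\,7.705,\,3.315)$. This gives $\Gamma(B)\ge\sqrt5+5.04-22/\pi>0.273$. Case 1 is complete, and so is the proof of the second assertion of the lemma.

\medskip
From now on $j\ge1$. Let $h$ and $\tau$ be the arithmetic means of the numbers $x\eta_{B_r}$ and $x\xi_{B_r}$, respectively. By \eqref{disc} and convexity, $0<h\le1$ and $\tau^2\le h(1-h)$. Put
$$y=pv,\qquad c=X+y+jh,\qquad \alpha=j-1+\sum_{r=1}^p\re b_{m_r}.$$
Then $x\re a=x\alpha-j\tau$. By Lemma \ref{legs}(ii), $x\im a\ge c$ and $\alpha\ge j-1+pu\ge j-1+y$. The inequality of arithmetic and geometric means yields
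\begin{equation}\label{psij}
\psi\ge X^{j-1}\,\frac{(x\alpha-j\tau)^2+c(c+2)}{(X+2h)^j}.
\end{equation}
For every $\kappa\ge0$, expanding $(x\alpha-(1+\kappa)j\tau)^2\ge0$ gives
\begin{equation}\label{kappa}
(x\alpha-j\tau)^2\ge\frac{\kappa}{1+\kappa}X\alpha^2-\kappa j^2h(1-h).
\end{equation}

{\bf Case 2.} $j=1$.

Using $Xv=X-v$, one checks the identity
\begin{equation}\label{ident}
c(c+2)=(X+2h)(X+1+v+2y)+y^2+2y(1-h)+(h-v)^2+v(1-v).
\end{equation}

{\bf Claim 2.} If $p=1$, then $\psi\ge X+1+\frac{11}3v$.

By \eqref{psij} and \eqref{ident} with $y=v$, it suffices to show that
$$S=(x\alpha-\tau)^2+h^2-\frac{16}3vh+3v+v^2-\frac23vX$$
is nonnegative. Apply \eqref{kappa} with $\kappa=3v$, use $\alpha\ge u$, and minimize over all real $h$. This gives
$$S\ge\frac{3vXu^2}{1+3v}-\frac23vX+3v+v^2-\frac{625v^2}{36(1+3v)},$$
that is,
$$\frac{36(1+3v)}{v}\,S\ge12X-108X(1-u^2)+108-193v+108v^2.$$
Now $X\ge4v^2$ and $X(1-u^2)\le2X/R_2\le2/5$. So the right side is at least $156v^2-193v+64.8$, which has negative discriminant. This proves the claim.

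\medskip
For $p=1$ we conclude that
$$\I[\psi]\ge\I\Big[X^2+\frac{17}3X+1\Big]-1=\sqrt{\frac{23}3}-1>1.768>\frac98+\frac2\pi,$$
which is \eqref{need}.

\medskip
{\bf Claim 3.} If $p\ge2$, then $\psi\ge X+1+v+2y+y^2/2$.

By \eqref{psij} and \eqref{ident}, it suffices to show that
$$S=(x\alpha-\tau)^2-\frac{Xy^2}{2}+(y^2+2y)(1-h)+v(1-v)$$
is nonnegative. Apply \eqref{kappa} with $\kappa=y^2+2y$. Since $\alpha\ge y$, $h\le1$ and $v=X(1-v)$, we get
$$S\ge Xy^2\Big(\frac{\kappa}{1+\kappa}-\frac12\Big)+X(1-v)^2.$$
If $y\ge1/2$, then $\kappa>1$ and both terms are positive. If $y<1/2$, then $v<1/2$ and $(1-v)^2>y^2/2$. The claim follows.

\medskip
Claim 3 can be rewritten as
$$(X+1)^2\psi\ge X^3+\Big(4+2p+\frac{p^2}2\Big)X^2+(4+2p)X+1.$$
Take $(e_1,e_2,e_3)=(13/4+p/2,\,4.04,\,1)$. The right side exceeds \eqref{cubic} by
$$\Big(\frac{(p-2)(p-3)}4+0.0175\Big)X^2+(3p-5.8216)X,$$
which is positive for integers $p\ge2$. Hence $\I[\psi]\ge e_1-2=9/4+(p-2)/2$. The right side of \eqref{need} equals $9/4+(p-2)(9/8-2/\pi)$, and $9/8-2/\pi<1/2$. So \eqref{need} holds.

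\medskip
{\bf Case 3.} $j\ge2$.

Put $J=j-1$. Rounding the constants in \eqref{need} upwards, we see that it is enough to prove
\begin{equation}\label{need3}
\I[\psi]+j\sqrt2\ \ge\ \Lambda:=0.4884\,p+0.7736\,J+2.6875 .
\end{equation}

{\bf Subcase 3.1.} $p\ge5$.

Since $\eta_{B_r}\le1/x$, we have $\psi\ge|a|^2X^j/(X+2)^j$. By \eqref{rec}, $\I[|a|^2]=\|M_B\|-\sum_{B'}\|M_{B'}\|$, where $B'$ runs over all children of $B$. The trace norm of a block matrix is at least the sum of the trace norms of its diagonal blocks (the pinching inequality, see \cite{Bhatia}). So $\I[|a|^2]$ is at least the diagonal entry $p+J$ of $M_B$ at the root. Thus $\I[\psi]+j\sqrt2\ge p+J>\Lambda$.

\medskip
{\bf Subcase 3.2.} $p\le4$.

Fix $x$ and put $H=X+2h$. Regard $c$, $H$ and
$$Q(h)=c(c+2)\Big(\frac{X+2}{H}\Big)^j$$
as functions of $h\in[0,1]$. Since $c-H\ge(j-2)h\ge0$, we have
$$-Q'(h)=2j\Big(\frac{X+2}{H}\Big)^j\Big(1+\frac{(c+2)(c-H)}{H}\Big)\ge2j\big(1+(j-2)h\big)\ge2jJh.$$
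Therefore $Q(h)\ge Q(1)+2jJh(1-h)$. Apply \eqref{kappa} with $\kappa=2J/j$, and write
$$\lambda=\frac{\kappa}{1+\kappa}=\frac{2J}{3J+1}<\frac23.$$
The terms in $h(1-h)$ cancel, and \eqref{psij} gives
\begin{align*}
\frac{(X+2)^j}{X^{j-1}}\,\psi&\ge(x\alpha-j\tau)^2+Q(h)\ge\lambda X(J+y)^2+(X+y+j)(X+y+j+2)\\
&=X^2+\big(\lambda(J+p)^2+2J+2p+4\big)X+j(j+2)\\
&\qquad+y(2j-2\lambda J-\lambda p)+(1-\lambda)y^2.
\end{align*}
The last two terms are nonnegative, because $p\le4$ and $\lambda<2/3$. By Lemma \ref{coulson}(ii), $\I[\psi]+j\sqrt2\ge\sqrt U$, where
$$U=\lambda(J+p)^2+2J+2p+4+2\sqrt{j(j+2)}.$$

If $J=1$, then $U-\Lambda^2\ge0.26p^2-0.39p+0.17>0$. If $J\ge2$, we use
$$\lambda\ge\frac47,\qquad \lambda J^2\ge\frac23J^2-\frac29J+\frac1{18},\qquad 2\sqrt{j(j+2)}\ge2j+1.745,$$
and obtain
$$U-\Lambda^2\ge(0.068J^2-0.381J+0.577)+p\,(0.38J+0.33p-0.63).$$
The first bracket has negative discriminant, and the second term is nonnegative. So \eqref{need3} holds, and the induction is complete.\qed

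\bigskip
{\bf Proof of Theorem \ref{main}.}

Since $T$ is not a path, $n\ge4$. Write $\Phi=\Phi(T)$ and $\delta=\delta(T)$. We shall prove that
\begin{equation}\label{Phi}
\Phi>\frac\ell8-\frac3{10},
\end{equation}
which gives \eqref{quant} by Lemma \ref{shift}. We shall also prove \eqref{goal} for every $T$ other than a star, and treat the stars directly. The argument depends on the number of branching vertices.

\medskip
{\bf Case 1.} $T$ has at least two branching vertices.

Let $\ell_1$ and $\ell_2$ be the numbers of leaves of weight $1/5$ and $1/8$, respectively. Then $\ell=\ell_1+\ell_2\ge4$, and the total weight is $(8\ell_1+5\ell_2)/40$. Each leaf of weight $1/8$ has its own neighbour of degree $2$.

\medskip
{\bf Subcase 1.1.} No two branching vertices are adjacent.

Some vertex of degree $2$ separates two forked branches. By Lemmas \ref{join}(i) and \ref{key}, $40\Phi>8\ell_1+5\ell_2$, so \eqref{Phi} holds. We have $n\ge\ell_1+2\ell_2+3$ and $\delta\le\ell-1$. Hence
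\begin{align*}
40(n\Phi-2\delta+1)&>(8\ell_1+5\ell_2)(\ell_1+2\ell_2+3)-80\ell+120\\
&=(8\ell^2-56\ell+120)+\ell_2(5\ell_1+2\ell_2-9)\ge24-10>0.
\end{align*}
As $c_n>1$, this gives \eqref{goal}.

\medskip
{\bf Subcase 1.2.} Two branching vertices are adjacent.

The edge between them separates two forked branches. By Lemmas \ref{join}(ii) and \ref{key}, $40\Phi>8\ell_1+5\ell_2-9>0$, so \eqref{Phi} holds. Now $n\ge\ell_1+2\ell_2+2$ and $\delta\le\ell-2$. If $\ell_1\ge1$, then
\begin{align*}
40(n\Phi-2\delta+1)&>(8\ell_1+5\ell_2-9)(\ell_1+2\ell_2+2)-80\ell+200\\
&=(8\ell^2-73\ell+182)+\ell_2(5\ell_1+2\ell_2-15)\ge17-12>0.
\end{align*}
If $\ell_1=0$ and $n\ge2\ell+3$, then
$$40(n\Phi-2\delta+1)>(5\ell-9)(2\ell+3)-80\ell+200=10\ell^2-83\ell+173>0.$$
If $\ell_1=0$ and $n=2\ell+2$, then the pendant edges and the edge between the two branching vertices form a perfect matching, so $\delta=0$. In each case \eqref{goal} holds.

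\medskip
{\bf Case 2.} $T$ has exactly one branching vertex.

Then $T$ consists of a centre and $\ell\ge3$ legs, of lengths $m_1,\ldots,m_\ell$. If $\ell_0$ of these lengths are odd, then $\delta\le|\ell_0-1|$.

\medskip
{\bf Subcase 2.1.} $\ell_0\le2$.

Some leg has even length, so its root has degree $2$. Deleting this vertex leaves a leg and a forked branch $B$ whose children are $\ell-1$ legs. By Lemmas \ref{step} and \ref{join}(i), $\Phi>\Gamma(B)-0.178$. Lemma \ref{key} now gives \eqref{Phi}, and also $\Phi>0.095$.

If $n$ is even, then $\delta=0$ and \eqref{goal} holds. If $n$ is odd, then $\delta=1$, and \eqref{goal} says that $n\Phi\ge0.54$. This is true for $n\ge7$. For $n=5$, the branch $B$ is the one in the first row of Table \ref{forks}, so $\Phi>0.33$ and \eqref{goal} holds again.

\medskip
{\bf Subcase 2.2.} $\ell_0\ge3$.

Taking the Schur complement at the centre, we have
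$$|\det(M+ixI)|^2=|a|^2\prod_{r=1}^\ell R_{m_r},\qquad a=-2+ix+\sum_{r=1}^\ell b_{m_r}.$$
Number the legs so that $m_1\ge m_2\ge m_3$ are odd. For $r\le3$, put $\sigma_r=-\xi_{m_r}\in(0,1)$ and $\rho_r=\eta_{m_r}$. By Lemma \ref{legs}(i), $\sigma_r^2+\rho_r^2+x\rho_r=1$ and $\rho_1\ge\rho_2\ge\rho_3$. Consequently $2\sigma_2-\sigma_2^2\ge\sigma_2^2\ge\rho_1^2-\rho_2^2$. The number $a_0=1+ix+\sum_{r\le3}(\sigma_r+i\rho_r)$ therefore satisfies
\begin{align*}
|a_0|^2&=X+7+\sum_{r\le3}(2\sigma_r-\sigma_r^2-\rho_r^2)+2\sum_{r<r'\le3}(\sigma_r\sigma_{r'}+\rho_r\rho_{r'})\\
&\ge X+7-2\rho_2^2-\rho_3^2+2\rho_1\rho_2+2\rho_2\rho_3\ge X+7.
\end{align*}
We have $a=a_0+\sum_{r>3}b_{m_r}$, with $\re a_0\ge1$ and $\im a_0\ge x$. So Lemma \ref{legs}(ii) gives $|a|^2\ge X+7+4(\ell-3)v+(\ell-3)^2v$, that is,
$$(X+1)|a|^2\ge X^2+\big((\ell-1)^2+4\big)X+7.$$
By Lemmas \ref{coulson}(ii) and \ref{legs}(iii),
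\begin{equation}\label{spider}
\Phi\ge F(\ell)+\sum_{r=1}^\ell\varepsilon_{m_r},\qquad F(\ell)=\sqrt{(\ell-1)^2+4+2\sqrt7}-1-\frac4\pi-\Big(1-\frac2\pi\Big)\ell.
\end{equation}
The function $F$ is convex, with $F(3)>0.282$, $F(4)>0.55$ and $F(5)-F(4)>0.38$. Thus $F(\ell)>0.38\ell-0.97$ for all integers $\ell\ge4$, and \eqref{Phi} follows.

If $T$ is a star, then $LE(T)=2n-4+4/n$. This exceeds $LE(P_4)=2+2\sqrt2$ for $n=4$, and it exceeds $4n/\pi>LE(P_n)$ for $n\ge5$. So assume that $T$ is not a star. If $\ell_0<\ell$, then $\ell\ge4$, $n\ge\ell+2$ and $\delta\le\ell-2$, whence
$$n\Phi-2\delta+1>0.38\ell^2-2.21\ell+3.06>0.$$
If $\ell_0=\ell\ge5$, then $n\ge\ell+3$ and $\delta\le\ell-1$, whence
$$n\Phi-2\delta+1>0.38\ell^2-1.83\ell+0.09>0.$$
Finally, let $\ell_0=\ell\in\{3,4\}$. Then $n\ge\ell+3$, and $n-\ell$ is odd. Table \ref{small} lists the bounds that \eqref{spider} and Lemma \ref{legs}(iii) give for these trees, and \eqref{goal} holds in every row.\qed

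\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$\ell$ & $n$ & lengths of the legs & lower bound on $n\Phi$ & $2(\ell-1)-c_n$\\
\hline
$3$ & $6$ & $3,1,1$ & $2.99$ & $2.96$\\
\hline
$3$ & $8$ & one of them is $1$ & $2.97$ & $2.96$\\
\hline
$3$ & $10$ & one of them is $1$ or $3$ & $3.19$ & $2.96$\\
\hline
$3$ & $\ge12$ & arbitrary & $3.38$ & $2.96$\\
\hline
$4$ & $7$ & $3,1,1,1$ & $5.74$ & $4.54$\\
\hline
$4$ & $\ge9$ & arbitrary & $4.95$ & $4.54$\\
\hline
\end{tabular}
\caption{Trees made of a centre and three or four legs of odd length.}\label{small}
\end{table}

{\bf Proof of Corollary \ref{line}.}

For a tree $T$ of order $n$, the adjacency eigenvalues of $\mathcal L(T)$ are $\mu_1-2,\ldots,\mu_{n-1}-2$. Hence $E(\mathcal L(T))=4n/\pi-2+\Phi(T)$. Let $T\ncong P_n$. Then $\Phi(T)>0$ by \eqref{Phi}. If $n$ is odd, we have in addition $n\Phi(T)\ge0.54$. For a star this follows from \eqref{spider}, and for any other tree it follows from \eqref{goal} and $\delta(T)\ge1$. By Lemma \ref{path}, $\Phi(T)>\Phi(P_n)$, and so $E(\mathcal L(T))>E(\mathcal L(P_n))=E(P_{n-1})$.

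Now let $G$ be any connected graph of order $n$, and let $T$ be a spanning tree of $G$. Then $\mathcal L(T)$ is an induced subgraph of $\mathcal L(G)$. The pinching inequality gives $E(\mathcal L(G))\ge E(\mathcal L(T))\ge E(P_{n-1})$.\qed

\end{document}
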